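# A Two-Row Proof of the Error Bound for Graph Codes in a Noisy Broadcast Network

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the collection of one bit from each of $N$ agents at a sink, over a directed Erdős–Rényi network whose links are erasure channels. Yang, Kar and Grover showed that their $\mathcal{GC}$-3 graph code does this with $\Theta(N\log\log N)$ broadcasts and polynomially small error probability. We give a short, self-contained proof of their bound, with a better exponent. The sum over codeword weights is replaced by one observation: if the rows of a binary matrix are dependent, then either a row is zero or the sum of two rows lies in the span of the others. We also show that the printed inequality needs $N$ to be large, or else a change in one constant, and we prove both versions.

## I. Introduction

### A. Motivations and Main Contributions

A sensor that holds a single bit cannot protect it with a block code unless its neighbors help. In the $\mathcal{GC}$-3 code of Yang, Kar and Grover [1], each agent reports its own bit and the parity of its in-neighbors' bits. The parities are themselves computed over noisy links, so whether a parity survives depends on the code.

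The main error estimate of [1] is its Theorem 4, which is the subject of this paper. Let links be present with probability $p=c\log N/N$ and have erasure probability $\epsilon$. For constants $p_{\rm ch}\in(0,1/2)$ and $\delta>0$, put

$$
\varepsilon_0=\Big(\frac{2}{1-1/e}+1\Big)p_{\rm ch}+\epsilon,\qquad
\alpha=1-\varepsilon_0,\qquad
b_\delta=\frac{\alpha}{2}\Big(1-\frac{1-e^{-2c\delta}}{2}\Big). \tag{1}
$$

The theorem asserts that if $c\log N>1$ and $\epsilon<b_\delta$, then the error probability satisfies

$$
P_e^{(N)}\le(1-b_\delta)^N+\delta e\epsilon\,\frac{N^{2-c\alpha(1-c\delta)}}{\log N}. \tag{2}
$$

Hence it eventually decays polynomially when $c\alpha(1-c\delta)>2$.

Under the weaker hypothesis $\epsilon\le\alpha/2$, we prove in Theorem 1 that

$$
P_e^{(N)}\le\epsilon N^{2-c\alpha(1-3p)}=(1+o(1))\,\epsilon N^{2-c\alpha}.
$$

This gives (2) for every admissible choice of the constants, once $N$ meets an explicit largeness condition. Some such condition is necessary, because (2) is false if read as a claim about all $N$ and $\delta$ (Example 1). The calculation in [1] actually yields (2) with a smaller constant in place of $b_\delta$. Corollary 1 recovers that finite-length statement too.

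The two proofs compare as follows.

| Step | In [1] | Here |
|---|---|---|
| Union bound | All $2^N-1$ nonzero messages | Rows and pairs of rows |
| Encoding noise | Three events per code bit, nested binomial sums, two cases | One conditioning |
| Final estimate | Sum over weights, split at $\delta N/\log N$, Taylor expansion | Two terms, bounded using $1+u\le e^u$ |

### B. Related Works

Gallager [3] collected all bits in a complete noisy network with $\mathcal O(N\log\log N)$ broadcasts. For complete networks with erasures, Grossman, Haeupler and Mohanty [4] reduced this to $\mathcal O(N\log^*N)$ with a different protocol. The bound (2) for sparse networks appears in [1] and, with the same proof, in [2]. Codes with sparse Bernoulli generator matrices and noiseless encoding are studied in [5], where erasure decoding is reduced to a rank question in the usual way.

Ranks of sparse random matrices over finite fields have a long literature; see Blömer, Karp and Welzl [6]. Our Lemma 1 is Odlyzko's subspace bound [7]. Applying it to one row or column at a time is standard, and Nguyen and Paquette [8] do so for sparse matrices. That use alone does not reach the exponent in (2) (Remark 1).

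Treating short and long dependencies separately is also standard. Ferber, Kwan and Sauermann [9] make the division at a linear length for Bernoulli matrices, and sum over the weights below it. Brown, Johnson and Tassi [10] separate out zero rows in an approximation to the full-rank probability. What we add is to apply Odlyzko's bound to the sum of two rows, which leaves no weights to sum over. We do not know an earlier source for this elementary step.

## II. Notation and Preliminary Results

Logarithms are natural, and linear algebra is over $\mathbb F_2$. A random vector or matrix is called Bernoulli$(\theta)$ if its entries are independent and each equals $1$ with probability $\theta$.

Let $X\sim\text{Binomial}(N,a)$. Differentiating its generating function $k$ times gives

$$
\mathbb E\Big[\binom Xk z^{X-k}\Big]=\binom Nk a^k\big(1+a(z-1)\big)^{N-k}. \tag{3}
$$

We need only $k=0,1,2$.

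**Lemma 1** (Odlyzko [7])**.** Let $H\subseteq\mathbb F_2^r$ be a subspace of dimension at most $d$, and let $\mathbf z\in\mathbb F_2^r$ be Bernoulli$(\beta)$ with $\beta\le1/2$. Then $\Pr(\mathbf z\in H)\le(1-\beta)^{r-d}$.

*Proof.* A vector of $H$ is determined by its entries in the $\dim H$ pivot positions of an echelon basis. Condition on the entries of $\mathbf z$ in these positions. For $\mathbf z$ to lie in $H$, each remaining entry must take one prescribed value, which has probability at most $1-\beta$. These entries are independent, and there are at least $r-d$ of them. ∎

## III. System Model and Problem Formulation

Agents $v_1,\dots,v_N$ hold bits $x_1,\dots,x_N$, and a sink must recover all of them. We use the model of [1, Section VII].

**(A.1) Extended Erdős–Rényi Graph:** There is a link from $v_i$ to $v_j$ exactly when $A_{ij}=1$. Here $\mathbf A$ is an $N\times N$ Bernoulli$(p)$ matrix, diagonal included, with $p=c\log N/N$ and $c\log N>1$. Every agent also has a link to the sink.

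**(A.2) BEC:** Each use of each link is erased with probability $\epsilon\in(0,1)$, independently of everything else.

Self-loops are treated like other links. Making them noiseless could only give the sink more equations. The error probability $P_e^{(N)}$ is taken over both the graph and the erasures.

## IV. Main Technique: Adding Two Rows

**Lemma 2.** Let $\mathbf M$ be an $m\times r$ Bernoulli$(\theta)$ matrix, and put $\beta=2\theta(1-\theta)$. Then

$$
\Pr(\text{the rows of }\mathbf M\text{ are dependent})\le m(1-\theta)^r+\binom m2(1-\beta)^{r-m+2}. \tag{4}
$$

*Proof.* Suppose a nonempty set of rows sums to zero. If the set has one member, that row is zero, and the first term bounds the probability that such a row exists.

Otherwise, take any two members of the set. Their sum lies in the span of the other $m-2$ rows of $\mathbf M$. For a fixed pair of rows, the sum is Bernoulli$(\beta)$ with $\beta\le1/2$, and it is independent of the other rows. Condition on those rows and apply Lemma 1. A union bound over pairs gives the second term. ∎

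**Remark 1.** For $\theta\le1/2$, the usual argument notes that some row lies in the span of the other $m-1$, so Lemma 1 gives

$$
\Pr(\text{the rows of }\mathbf M\text{ are dependent})\le m(1-\theta)^{r-m+1}. \tag{5}
$$

The exponent here is about $\theta(r-m)$, while (2) calls for about $\theta r$. Adding two rows nearly doubles the density, and $2(r-m)\ge r$ exactly when $m\le r/2$. This is the role of the hypothesis $\epsilon\le\alpha/2$ below.

## V. The $\mathcal{GC}$-3 Code in an Extended Erdős–Rényi Graph

### A. In-network Computing Algorithm

The algorithm of [1] has two steps.

1. Every agent broadcasts its bit $t=\lceil\log(c\log N/p_{\rm ch})/\log(1/\epsilon)\rceil$ times. If $v_j$ hears each of its in-neighbors at least once, it computes $y_j=\sum_iA_{ij}x_i$. Otherwise $y_j$ counts as erased.
2. Every $v_j$ sends $x_j$ and $y_j$ to the sink, once each.

The sink solves the linear equations that it receives in the second step. An error occurs if the solution is not unique. The total number of broadcasts is $N(t+2)=\Theta(N\log\log N)$.

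A link loses all $t$ copies of a bit with probability $q=\epsilon^t$. By the choice of $t$, and since $Np>1$,

$$
q\le Npq\le p_{\rm ch}. \tag{6}
$$

### B. An Upper Bound on the Error Probability

Let $S$ be the set of $i$ for which $x_i$ is erased in the second step. Let $R$ be the set of $j$ for which the sink receives $y_j$. Write $\mathbf M$ for the submatrix of $\mathbf A$ with rows in $S$ and columns in $R$.

After subtracting the bits it knows, the sink must determine $\mathbf x_S$ from $\mathbf x_S^\top\mathbf M$. So, whatever the data, *an error occurs exactly when the rows of $\mathbf M$ are dependent.* The next lemma shows that $\mathbf M$ is still a Bernoulli matrix in spite of the encoding noise.

**Lemma 3.** There are $s,\theta\in[0,1]$, with $\theta\le p$ and $s\theta\ge\alpha p$, such that:

- $|S|\sim\text{Binomial}(N,\epsilon)$ and $|R|\sim\text{Binomial}(N,s)$ are independent;
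- given $S$ and $R$, the matrix $\mathbf M$ is Bernoulli$(\theta)$.

*Proof.* Call a pair $(i,j)$ *bad* if $A_{ij}=1$ and all $t$ copies of $x_i$ on that link are erased. Pairs are bad independently, each with probability $pq$. We have $j\in R$ exactly when column $j$ has no bad pair and the transmission of $y_j$ is not erased. This has probability

$$s=(1-\epsilon)(1-pq)^N.$$

Different columns involve disjoint sets of independent variables, and $S$ involves none of these variables. This proves the first claim.

In a column of $R$, the conditioning says only that each pair, separately, is not bad. The entries of these columns therefore stay independent, and each equals $1$ with probability

$$\theta=\frac{p(1-q)}{1-pq}\le p.$$

Finally, by (6) and $\varepsilon_0\ge\epsilon+2p_{\rm ch}$,

$$
s\theta=p(1-\epsilon)(1-q)(1-pq)^{N-1}\ge p(1-\epsilon-q-Npq)\ge\alpha p. \qquad∎
$$

**Theorem 1.** Assume (A.1), (A.2) and $\epsilon\le\alpha/2$. Then

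$$
P_e^{(N)}\le\epsilon N^{2-c\alpha(1-3p)}. \tag{7}
$$

In particular, let $\delta>0$ and $\epsilon<b_\delta$. Then (2) holds, even without its first term, whenever

$$
e\delta N^{c\alpha(c\delta-3p)}\ge\log N, \tag{8}
$$

and hence for all sufficiently large $N$. The error probability decays polynomially if $c\alpha>2$, and therefore if $c\alpha(1-c\delta)>2$.

*Proof.* By Lemma 3, we may apply (4) with $m=|S|$ and $r=|R|$, and then average using (3):

$$
P_e^{(N)}\le N\epsilon(1-s\theta)^N+\binom N2\epsilon^2(1-s\beta)^N\Big(1+\frac{\epsilon\beta}{1-\beta}\Big)^{N-2}. \tag{9}
$$

We have $s\beta=2s\theta(1-\theta)\ge2\alpha p(1-p)$. Also $(1+\theta)(1-\beta)=1-\theta+2\theta^3\ge1-\theta$, so

$$\frac{\beta}{1-\beta}\le2\theta(1+\theta)\le2p(1+p).$$

Since $2\epsilon\le\alpha$, it follows that

$$
s\beta-\frac{\epsilon\beta}{1-\beta}\ge2\alpha p(1-p)-\alpha p(1+p)=\alpha p(1-3p).
$$

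Using $1+u\le e^u$ and $e^{Np}=N^c$ in (9), we obtain

$$
P_e^{(N)}\le\epsilon N^{1-c\alpha}+\tfrac12\epsilon^2N^{2-c\alpha(1-3p)}.
$$

As $N\ge2$, each term is at most half the right side of (7). This proves (7).

The hypothesis $\epsilon<b_\delta$ implies $\epsilon<\alpha/2$. Condition (8) says precisely that the right side of (7) is at most the second term of (2). The remaining claims follow because $p\to0$. ∎

### C. Comparison with the Printed Bound at Finite Length

We first show that a condition such as (8) cannot be omitted.

**Example 1.** If row $1$ of $\mathbf A$ is zero and $x_1$ is erased in the second step, decoding fails. Hence $P_e^{(N)}\ge\epsilon(1-p)^N$, which is only polynomially small. On the other hand, as $\delta\to0$ with $N$ fixed, the right side of (2) tends to $(1-\alpha/2)^N$, which is exponentially small.

For a concrete case, take $\epsilon=0.1$, $p_{\rm ch}=0.01$, $c=3$, $\delta=10^{-8}$ and $N=1000$. Then $b_\delta\approx0.429$ and $c\alpha(1-c\delta)\approx2.575$, so all the hypotheses of [1, Theorem 4] hold. The right side of (2) is below $10^{-11}$, whereas $\epsilon(1-p)^N>7\times10^{-11}$.

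The discrepancy comes from the estimate for large weights in [1, Appendix D]. There the factor $\frac{1-e^{-2c\delta}}2$ becomes $1-\frac{1-e^{-2c\delta}}2$ between consecutive lines. Without this change, that argument gives (2) with $b_\delta$ replaced, in both hypothesis and conclusion, by

$$
b'_\delta=\frac\alpha4\big(1-e^{-2c\delta}\big).
$$

The argument also uses $p\le1/2$. For this version of the theorem, the one-row bound (5) is enough.

**Corollary 1.** Assume (A.1), (A.2) and $p\le1/2$. Then

$$
P_e^{(N)}\le\epsilon N\exp\Big[-Np\Big(\alpha-\frac{\epsilon}{1-p}\Big)\Big]. \tag{10}
$$

If moreover $\epsilon<b'_\delta$, then (2) holds with $b'_\delta$ in place of $b_\delta$, with no further condition on $N$.

*Proof.* Averaging (5) by means of Lemma 3 and (3) gives

$$P_e^{(N)}\le N\epsilon(1-s\theta)^N\Big(1+\frac{\epsilon\theta}{1-\theta}\Big)^{N-1},$$

which implies (10).

Write $b=b'_\delta$, so that $\epsilon<b\le\min\{\alpha c\delta/2,\,1/4\}$. Then (10) gives $P_e^{(N)}\le\epsilon N^{1-c\alpha(1-c\delta)}$. If $e\delta N\ge\log N$, this is at most the second term of (2).

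Otherwise $p>ec\delta$, so $\alpha p>2eb>5b$. Since $\epsilon N\le e^{Nb}$ and $p\epsilon/(1-p)\le b$, the bound (10) gives $P_e^{(N)}\le e^{-3Nb}\le(1-b)^N$. ∎

**Remark 2.** The hypothesis $\epsilon<b_\delta$ forces $\epsilon<1/3$. The bound (10) has no such restriction, and it gives polynomial decay whenever $c(\alpha-\epsilon)>1$. For any $\epsilon<1/2$, this condition is met by taking $p_{\rm ch}$ small and then $c$ large. The rate-$1/2$ code therefore tolerates every erasure probability below the capacity threshold, even with noisy encoding.

## VI. Conclusions

The error bound for the $\mathcal{GC}$-3 code follows from two facts. The parities that reach the sink still form a Bernoulli matrix, and any dependency among its rows can be detected from one row or from the sum of two. The resulting proof removes the parameter $\delta$ and its loss in the exponent. It relies on the equivalence between erasure decoding and full rank, so it does not address the question raised in [1] about binary symmetric channels.
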